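# Repelling periodic points and spectral gaps across temperatures for positively expansive maps

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge1$. Throughout, $f:M\to M$ is a positively expansive $C^r$ local diffeomorphism, where $r\ge 1$ is an integer. For a real potential $\phi$, let $P(\phi)$ be the topological pressure and let
$$\mathcal L_\phi g(x)=\sum_{f(y)=x}e^{\phi(y)}g(y).$$
An operator has a *spectral gap* if its spectrum consists of an algebraically simple eigenvalue $\lambda>0$ and a subset of a disc $\{|z|\le\lambda_0\}$ with $\lambda_0<\lambda$. A periodic point $p=f^k(p)$ is *repelling* if all eigenvalues of $Df^k(p)$ have modulus greater than $1$.

### Previous results

For circle maps, Bomfim and Fernandes [BF] proved that a $C^0$-dense set of potentials $\phi$ has a spectral gap for $\mathcal L_{t\phi}$ at every $t\in\mathbb R$. In higher dimensions, Oliveira–Viana [OV] and Delplanque–Li [DL] study measures of maximal entropy (and, in [DL], small potentials) under inequalities between the entropy and the size of $Df$. The strongest statement I know for general positively expansive maps is due to Bomfim and Carneiro.

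> **[BC, Theorem A].** Suppose $f$ has a repelling periodic point. Then there is an open dense set $\mathcal H\subset C(M,\mathbb R)$ such that, for each $\phi\in\mathcal H\cap C^r$, there are $t_0,t_1>0$ for which $\mathcal L_{t\phi}$ has a spectral gap on $C^r$ when $t=1$, when $|t|\ge t_0$, and when $|t|\le t_1$.

They reach all $t$ only for one class of skew products (TM1), for a dense set of potentials, and on Hölder spaces. In [BC, §5] they ask three questions:

1. Does a repelling periodic point always exist?
2. Are the smooth potentials without phase transition dense?
3. Are the smooth potentials with a spectral gap on $C^r$ for all $t$ dense?

### New results

The first theorem answers Question 1 and so removes the extra hypothesis.

**Theorem 1.** *Every positively expansive $C^1$ local diffeomorphism of $M$ has a repelling periodic point. Such points are dense in $M$.*

Let $\mathcal M$ be the set of invariant probabilities, $h(\mu)$ the entropy, and $\mu_0$ the measure of maximal entropy. Put
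$$\chi(\mu)=\lim_{n\to\infty}-\frac1n\int\log\|(Df^n)^{-1}\|\,d\mu .$$
For ergodic $\mu$ this is the smallest Lyapunov exponent. Consider the conditions
$$\textbf{(N)}\quad \chi(\mu)\ge0\ \text{ for all }\mu\in\mathcal M,\qquad\qquad \textbf{(E)}\quad \chi(\mu_0)>0 .$$
Condition (N) is automatic when $Df$ is Hölder, in particular when $r\ge2$ (see §2).

The second theorem covers the intermediate temperatures, for any finite number of potentials at once.

**Theorem 2.** *Assume $r\ge2$, or just (N). For every $m\ge1$ and every $\tau>0$ there is an open set $\mathcal H_\tau\subset C(M,\mathbb R^m)$ with the following properties.*

*(a) Every open ball of radius $\delta$ contains a ball of radius $\delta/9$ lying in $\mathcal H_\tau$. In particular $\mathcal H_\tau$ is dense.*

*(b) Let $s\in(0,1)\cup\{1,\dots,r\}$ and $\Phi\in\mathcal H_\tau\cap C^s$. For every $t\in\mathbb R^m$ with $|t|\ge\tau$, the operator $\mathcal L_{t\cdot\Phi}$ has a spectral gap on $C^s$, the potential $t\cdot\Phi$ has a unique equilibrium state, and $t'\mapsto P(t'\cdot\Phi)$ is real analytic near $t$.*

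*If (E) also holds, the same is true with $\tau=0$, that is, for all $t\in\mathbb R^m$.*

The third theorem shows that the conclusion of [BC, Theorem A] can always be upgraded to all $t$, and it identifies exactly when this conclusion holds.

**Theorem 3.** *For any $r\ge1$ the following are equivalent.*

*(i) The conclusion of [BC, Theorem A] holds for $f$.*

*(ii) (N) and (E) hold.*

*(iii) There is an open dense set $\mathcal H\subset C(M,\mathbb R)$ such that $\mathcal L_{t\phi}$ has a spectral gap on $C^r$ for all $\phi\in\mathcal H\cap C^r$ and all $t\in\mathbb R$.*

*These conditions hold in each of the following cases.*

*(A) $\max_x\|Df^n(x)^{-1}\|\le n^{o(1)}$. This includes every $f$ with $\|Df\,v\|\ge\|v\|$ for some continuous metric.*

*(B) $M=M'\times\mathbb S^1$ and $f(x,y)=(g(x),f_x(y))$, where either $M'$ is a point or $g$ is a positively expansive local diffeomorphism satisfying (N) and (E).*

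So Questions 2 and 3 have positive answers in cases (A) and (B). Case (B) can be iterated, and it covers the positively expansive skew products TM1, TM2 and TM3 of [BC].

Finally, (N) cannot be dropped when $r=1$.

**Theorem 4.** *There is a $C^1$ local diffeomorphism of $\mathbb T^2$, topologically conjugate to $x\mapsto2x$, which has an invariant measure with a negative Lyapunov exponent. For this map, no $\phi\in C^1$ with $\|\phi\|_\infty\le1$ has a spectral gap on $C^1$.*

### Relation to [BC], and what remains open

No result of [BC] is used below. Two points need comment.

First, Theorems 1 and 4 show that [BC, Theorem A] is false as stated for $r=1$, and that Question 3 then has a negative answer. The proof in [BC] applies Pesin's stable manifold theorem, which needs more than $C^1$ regularity.

Second, for $r\ge2$ the clause "$|t|\le t_1$" is equivalent to (E), by §4 below. I could not verify the argument for (E) in [BC, §4.4]. It constructs at most $(\deg f)^k$ periodic points with periods $n\ge ck$, where $c>1$. It then needs them to be a positive proportion of the roughly $(\deg f)^n$ points of period $n$, which this count does not give.

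I do not prove (E) for every $C^2$ map. By Theorem 3, Question 3 for $r\ge2$ is now reduced to that single inequality. Theorem 1, and Theorem 2 with $\tau>0$, do not depend on it.

## 2. Standard facts

A positively expansive map of a closed manifold is topologically conjugate to a smooth expanding map [CR, Hi]. The following properties of expanding maps therefore pass to $f$.

**(F1)** Let $X$ be the universal cover of $M$, and let $\mathcal S_n$ be the set of inverses of lifts of $f^n$. Then $\mathcal S=\bigcup_{n\ge0}\mathcal S_n$ is a semigroup of $C^1$ diffeomorphisms of $X$ containing the identity. There are a proper deck-invariant metric $\varrho$ inducing the topology of $X$, and $\lambda<1$, such that each element of $\mathcal S_n$ is $\lambda^n$-Lipschitz for $\varrho$. Every orbit $\mathcal Sx$ is dense in $X$.

**(F2)** For continuous $\phi$, $\frac1n\log\mathcal L_\phi^n1\to P(\phi)$ uniformly. The sets $f^{-n}(x)$ are $(n,\varepsilon)$-separated for a fixed $\varepsilon$, and they converge to $M$ in the Hausdorff metric, uniformly in $x$. The measure of maximal entropy $\mu_0$ is unique and has entropy $\log\deg f$. It is the only probability satisfying $\mathcal L_0^*\mu_0=(\deg f)\mu_0$.

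**(F3)** Entropy is upper semicontinuous, so $h(\mu)=\inf_\phi\big(P(\phi)-\int\phi\,d\mu\big)$ [W, Theorem 9.12]. The map has periodic specification. Hence every neighbourhood of $\mu\in\mathcal M$ contains, for each $\varepsilon>0$, an ergodic $\nu$ with $h(\nu)>h(\mu)-\varepsilon$ [PS].

By superadditivity, the limit defining $\chi$ is a supremum over $n$. So $\chi$ is affine and lower semicontinuous. By Kingman's theorem, $\chi(\mu)$ is the average of $\chi$ over the ergodic components of $\mu$.

Suppose $Df$ is Hölder and some ergodic measure has a negative exponent. By the stable manifold theorem for maps [R, RS], almost every $x$ lies in a disc of positive dimension on which $d(f^nx,f^ny)\le Ke^{-an}d(x,y)$, with $a>0$. This contradicts positive expansiveness. So (N) holds when $Df$ is Hölder.

## 3. Proof of Theorem 1

Starting from a periodic point that is not repelling, we construct one with more expanding eigenvalues. The first ingredient gives transverse homoclinic points without perturbing $f$.

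**Lemma 3.1.** *Let $a\in\mathcal S_k$, $k\ge1$, have fixed point $p$. Let $F$ be a continuous $Da$-invariant field of $u$-planes on $X$, and let $E^c$ be a complement of $F(p)$. For every nonempty open $U\subset X$ there is $g\in\mathcal S$ such that $g(p)\in U$ and $Dg(p)E^c$ is complementary to $F(g(p))$.*

*Proof.* Put $c=d-u$ and define
$$\mathcal K(x)=\{\xi\in\Lambda^cT_xX:\ \xi\wedge\Lambda^uF(x)=0\},$$
$$\mathcal N(x)=\{\xi\in\Lambda^cT_xX:\ g_*\xi\in\mathcal K(gx)\text{ for all }g\in\mathcal S\text{ with }gx\in U\}.$$
Since $U$ is open and $F$ is continuous, $\mathcal N$ is a closed subset of $\Lambda^cTX$ with linear fibres. So $\dim\mathcal N$ is upper semicontinuous.

The semigroup property gives $g_*\mathcal N(x)\subset\mathcal N(gx)$. Since orbits are dense, $\dim\mathcal N(y)\ge\dim\mathcal N(x)$ for all $x,y$. Thus the dimension is constant, $\mathcal N$ is a continuous subbundle, and $g_*\mathcal N(x)=\mathcal N(gx)$.

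For $x\in U$, taking $g=\mathrm{id}$ gives $\mathcal N(x)\subset\mathcal K(x)$. Apply $a^n$ and let $n\to\infty$ to get $\mathcal N(p)\subset\mathcal K(p)$. A generator of $\Lambda^cE^c$ is not in $\mathcal K(p)$, so it is not in $\mathcal N(p)$. This is the assertion. ∎

Choose a periodic point with the largest number $u$ of eigenvalues of modulus greater than $1$, counted with multiplicity. Suppose that $c=d-u\ge1$. Let $p\in X$ be a lift of this point, fixed by $a\in\mathcal S_k$ with $k\ge1$.

**Step 1: cones.** Choose coordinates $E^c\times E^s=\mathbb R^c\times\mathbb R^u$ centred at $p$ in which $A=Da(0)=\mathrm{diag}(A_c,A_s)$. Here the eigenvalues of $A_c$ have modulus at least $1$, and those of $A_s$ have modulus less than $1$. The case $u=0$ is allowed. Choose Euclidean norms on the two factors and constants with
$$\|A_s\|<\theta<\beta<\min(1,\|A_c^{-1}\|^{-1}).$$
Put $|v|=\max(|v_c|,|v_s|)$, $\mathcal C_\sigma=\{|v_s|\le\sigma|v_c|\}$ and $\mathcal C=\mathcal C_1$. There are $\eta\in[3/4,1)$ and a small closed convex neighbourhood $\mathcal U$ of $A$ such that every $T\in\mathcal U$ satisfies
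$$T\mathcal C\subset\mathcal C_\eta,\qquad |Tv|\ge\beta|v|\ \text{ if }v\in\mathcal C,\qquad |Tv|\le\theta|v|\ \text{ if }Tv\notin\mathcal C.\tag{3.1}$$

Let $V$ be a small open $\varrho$-ball about $p$ such that $Da\in\mathcal U$ on the convex hull of $V$. Then $a(V)\subset V$. For $x,y\in V$ we have $a(x)-a(y)=T(x-y)$, where $T\in\mathcal U$ is the average of $Da$ over the segment.

Along $a$-orbits these matrices tend uniformly to $A$. Slopes of vectors in $\mathcal C$ therefore obey $\sigma_{j+1}\le(\theta/\beta)\sigma_j+o(1)$. So for each $\sigma>0$, all large $n$ and all $x,y\in V$,
$$Da^n(x)\mathcal C\subset\mathcal C_\sigma,\qquad x-y\in\mathcal C\ \Rightarrow\ a^nx-a^ny\in\mathcal C_\sigma.\tag{3.2}$$

**Step 2: an invariant plane field.** Write $Da(x)$ in blocks $T_{cc},T_{cs},T_{sc},T_{ss}$. Consider continuous maps $\ell:V\to\mathrm{Hom}(E^s,E^c)$ with $\|\ell\|\le1$. If $\mathcal U$ was chosen small enough, the transformation
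$$\ell\mapsto\big(T_{cc}-(\ell\circ a)T_{sc}\big)^{-1}\big((\ell\circ a)T_{ss}-T_{cs}\big)$$
is a contraction of this space. Its fixed point defines a continuous invariant field $F(x)=\{v_c=\ell(x)v_s\}$ with $F(0)=E^s$. Extend $F$ to $X$ by pulling back under the iterates of $a$.

Under $Da$, the quantity $v_c-\ell v_s$ is multiplied by $T_{cc}-(\ell\circ a)T_{sc}$, whose conorm is at least $\beta$ for small $\mathcal U$. Hence $2|Da^nv|\ge\beta^n|v_c-\ell v_s|$. On the other hand, $Da^nv\notin\mathcal C$ implies $|Da^nv|\le\theta^n|v|$. So any $c$-plane complementary to $F(x)$, $x\in V$, is mapped into $\mathcal C$ by $Da^n$ for large $n$.

**Step 3: two branches.** Apply Lemma 3.1 with $U=\{x\in V:|x_s|<|x_c|\}$ to obtain $g$. Fix a closed ball $B\subset V$ about $0$ for the norm $|\cdot|$. By Step 2 and (3.2), for large $n$ the map $b_0=a^ng$ satisfies
$$q:=b_0(0)\in(\operatorname{int}B\cap\mathcal C_{1/2})\setminus\{0\},\qquad Db_0(0)E^c\subset\mathcal C_{1/2}.$$
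For some $\sigma>0$, all matrices near $Db_0(0)$ send $\mathcal C_\sigma$ into $\mathcal C_{3/4}$. By (3.2), for large $N_0$ the map $b=b_0a^{N_0}$ sends both tangent vectors and chords of $V$ lying in $\mathcal C$ into $\mathcal C_{3/4}$.

Let $K\ge1$ bound $\|(Db)^{\pm1}\|$ on $B$. Put $g_0=a^N$ and $g_1=ba^N$. As $N\to\infty$, the sets $g_0B$ and $g_1B$ shrink to $0$ and $q$. So for a large fixed $N$:

1. $g_iB\subset B$, and $y-x\in\mathcal C\setminus\{0\}$ for all $x\in g_0B$ and $y\in g_1B$.
2. If $x,y\in B$ and $x-y\in\mathcal C$, then $g_ix-g_iy\in\mathcal C$.
3. Each $Dg_i(x)$, $x\in B$, satisfies (3.1) with constants $\beta_1=\beta^N/K$ and $\theta_1=K\theta^N$, and $\theta_1<\beta_1<1$.

**Step 4: a volume count.** Let $\pi$ be the projection onto $E^c$ and let $\Delta=B\cap E^c$. For $w\in\{0,1\}^n$, let $g_w$ be the corresponding composition.

By properties 1 and 2 and induction, the discs $g_w\Delta$, $|w|=n$, are pairwise disjoint, and every chord of their union lies in $\mathcal C$. So $\pi$ maps this union injectively into $\Delta$. Therefore
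$$\sum_{|w|=n}\int_\Delta\big|\det(\pi Dg_w|_{E^c})\big|\le\operatorname{vol}\Delta .$$
For each $n$ there are thus a word $w$ of length $n$ and $x\in\Delta$ with
$$\big|\det(\pi Dg_w(x)|_{E^c})\big|\le2^{-n}.\tag{3.3}$$

**Step 5: passing to a periodic point.** Regard $c$-planes in $\mathcal C$ as graphs over $E^c$. Let $T$ be a product of $j$ matrices as in property 3, and let $\Pi,\Pi'\subset\mathcal C$ be $c$-planes. Take $v\in\Pi$ and $v'\in\Pi'$ with $\pi Tv=\pi Tv'$ of norm $1$. Then $|v|,|v'|\le\beta_1^{-j}$, and $T(v-v')$ is zero or lies outside $\mathcal C$. Hence
$$\operatorname{dist}(T\Pi,T\Pi')\le2(\theta_1/\beta_1)^j.\tag{3.4}$$

Now apply the same word to two pairs $(x,\Pi)$ and $(x',\Pi')$, with $x,x'\in B$. After $j$ steps the two pairs are at a distance that tends to $0$ with $j$, uniformly in all choices. For the points this follows from (F1). For the planes, apply (3.4) to the last $j_0$ steps, use the uniform continuity of products of $j_0$ derivatives, and let $j_0\to\infty$.

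The Jacobian $J(T,\Pi)=|\det(\pi T(\pi|_\Pi)^{-1})|$ is multiplicative along orbits, and $\log J(Dg_i(x),\Pi)$ is uniformly continuous. So for $|w|=n$, the numbers $J(Dg_w(x),\Pi)$ for different pairs $(x,\Pi)$ agree up to a uniform factor $e^{o(n)}$.

Take $w$ from (3.3). Let $z\in B$ be the fixed point of $g_w$ and let $T=Dg_w(z)$. By (3.4), the planes $T^jE^c$ converge to a $T$-invariant plane $\Pi\subset\mathcal C_\eta$. For large $n$,
$$|\det T|_\Pi|=J(T,\Pi)\le2^{-n}e^{o(n)}<1 .$$
So $T|_\Pi$ has an eigenvalue of modulus less than $1$.

The $u$-plane $T^{-j}E^s$ meets $\mathcal C$ only at $0$. It is therefore a complement of $\Pi$, at an angle bounded below independently of $j$, and $T^j$ contracts it by $\theta_1^{nj}$. Thus all $u$ eigenvalues of $T$ on $\mathbb R^d/\Pi$ have modulus less than $1$.

So $z$ projects to a periodic point of $f$ with at least $u+1$ expanding eigenvalues. This contradicts the choice of $u$. Hence $u=d$.

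**Density.** Now $Da(p)$ has spectral radius less than $1$, and $a^n\to p$ locally uniformly. So there is $\theta<1$ such that, for every compact $Q\subset X$,
$$\|Da^n\|\le K_Q\theta^n\quad\text{on }Q.\tag{3.5}$$
Given any compact $Q$ with nonempty interior, choose $g\in\mathcal S$ with $g(p)\in\operatorname{int}Q$. For large $n$, the map $ga^n$ sends $Q$ into itself. Its fixed point lies in $Q$ and, by (3.5), projects to a repelling periodic point. ∎

## 4. An exact criterion for the spectral gap

For $s>0$ and continuous $\phi$, write $S_n\phi=\sum_{j<n}\phi\circ f^j$ and put
$$W_n=\max_x\sum_{f^ny=x}e^{S_n\phi(y)}\|Df^n(y)^{-1}\|^s,\qquad R_s(\phi)=\lim_n\frac1n\log W_n .$$
The limit exists by submultiplicativity. We have
$$R_s(\phi)=\max_{\mu\in\mathcal M}\Big(h(\mu)+\int\phi\,d\mu-s\chi(\mu)\Big).\tag{4.1}$$

To see this, let $\psi_n=S_n\phi+s\log\|(Df^n)^{-1}\|$. By the subadditive variational principle [CFH], the right side is the pressure of $(\psi_n)$ defined by separated sets. This gives "$\le$", by (F2). Conversely, (F2) for $f^n$ gives
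$$nh(\mu)+\int\psi_n\,d\mu\le P(f^n,\psi_n)\le\log W_n .$$
The maximum in (4.1) is attained by upper semicontinuity.

The next proposition follows known lines; see [CL, GL] for essential spectral radius formulas of this kind. We prove it because we need both directions without assuming expansion.

**Proposition 4.1.** *Let $s\in(0,1)\cup\{1,\dots,r\}$ and let $\phi\in C^s$ be real. If $R_s(\phi)<P(\phi)$, then $\mathcal L_\phi$ has a spectral gap on $C^s$, with leading eigenvalue $e^{P(\phi)}$. If $s$ is an integer, a spectral gap on $C^s$ conversely implies $R_s(\phi)<P(\phi)$.*

*Proof.* Subtract a constant so that $P(\phi)=0$, and write $\mathcal L=\mathcal L_\phi$. By (F2), the spectral radius on $C^s$ is at least $1$, and every eigenvalue has modulus at most $1$. The Schauder–Tychonoff theorem and (F2) give a probability $\nu$ with $\mathcal L^*\nu=\nu$. It has full support because preimages become dense.

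*Sufficiency.* For $s<1$, let $|g|_s$ be the Hölder seminorm and $\|g\|_w$ the $C^0$ norm. For integer $s$, let $|g|_s=\|\nabla^sg\|_\infty$ and let $\|g\|_w$ be the $C^{s-1}$ norm. Then
$$|\mathcal L^ng|_s\le KW_n|g|_s+K_n\|g\|_w ,$$
with $K$ independent of $n$. For integer $s$ this is the chain rule: the only terms containing $\nabla^sg$ are $e^{S_n\phi(y)}\nabla^sg(y)\circ(Df^n(y)^{-1})^{\otimes s}$. For $s<1$, paired preimages of sufficiently close points satisfy $d(y,y')\le2\|Df^n(y)^{-1}\|\,d(x,x')$, and more distant pairs are absorbed in $K_n$.

The operator $\mathcal L$ is bounded for $\|\cdot\|_w$, and the unit ball of $C^s$ is precompact for this norm. By Hennion's theorem [He], the essential spectral radius is at most $e^{R_s(\phi)}<1$. So the spectral radius is $1$, and the spectrum on the unit circle consists of isolated eigenvalues of finite multiplicity.

Let $\mathcal Lg=\lambda g$ with $|\lambda|=1$ and $g\neq0$. Then $|g|\le\mathcal L|g|$, and integrating against $\nu$ gives equality. Density of preimages gives $|g|>0$. Equality in the triangle inequality shows that $g/|g|$ is constant on each set $f^{-n}(x)$. It is therefore constant on $M$, and so $\lambda=1$.

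Since eigenfunctions vanish nowhere, the eigenspace is one-dimensional. There is no Jordan block, because $\nu$ annihilates the range of $\mathcal L-1$ but not $|g|$.

*Necessity.* Suppose there is a gap. The leading eigenvalue is then $1$. So for some $\lambda_0<1$ and some eigenfunction $g_*$,
$$\Big\|\mathcal L^ng-g_*\int g\,d\nu\Big\|_{C^s}\le K\lambda_0^n\|g\|_{C^s}.$$
Fix $n$, $x$ and a unit vector $v\in T_xM$. For $y\in f^{-n}(x)$, put $v_y=Df^n(y)^{-1}v$. Let $\zeta$ be a smooth cutoff equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For small $\varepsilon$, define
$$g_\varepsilon(\exp_yz)=\frac{\zeta(|z|/\varepsilon)}{s!}\Big\langle z,\frac{v_y}{|v_y|}\Big\rangle^s$$
on the disjoint $\varepsilon$-balls about the points $y$, and $g_\varepsilon=0$ elsewhere.

The $C^s$ norm of $g_\varepsilon$ is bounded independently of $n,x,v,\varepsilon$, and $g_\varepsilon\to0$ uniformly as $\varepsilon\to0$. Since $g_\varepsilon$ vanishes to order $s-1$ at each $y$,
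$$\nabla^s(\mathcal L^ng_\varepsilon)(x)(v,\dots,v)=\sum_ye^{S_n\phi(y)}|v_y|^s .$$
Letting $\varepsilon\to0$ bounds this sum by $K'\lambda_0^n$. Summing over an orthonormal basis of $T_xM$ gives $W_n\le K''\lambda_0^n$. ∎

The condition $R_s(\phi)<P(\phi)$ is open, and $\phi\mapsto\mathcal L_\phi$ is analytic on $C^s$. By perturbation theory for a simple isolated eigenvalue, $P$ is real analytic on $C^s$ near such a $\phi$. Every equilibrium state is a subgradient of $P$ at $\phi$. So any two agree on smooth functions, and the equilibrium state is unique.

Under (N), put
$$Z=\{\mu\in\mathcal M:\chi(\mu)=0\},\qquad P_Z(\phi)=\max_{\mu\in Z}\Big(h(\mu)+\int\phi\,d\mu\Big),$$
with $P_Z=-\infty$ if $Z$ is empty. The set $Z$ is compact and convex. Since the maximum in (4.1) is attained, for every $s>0$,
$$R_s(\phi)<P(\phi)\iff P_Z(\phi)<P(\phi).\tag{4.2}$$

## 5. Proof of Theorem 2

If $Z$ is empty, take $\mathcal H_\tau=C(M,\mathbb R^m)$. Assume from now on that $Z\ne\emptyset$. We will construct one perturbation that is almost invisible to $Z$ but raises the pressure at every parameter.

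**Lemma 5.1.** *Let $\mu\in\mathcal M$ and $\varepsilon>0$. Every neighbourhood of $\mu$ contains infinitely many ergodic measures $\nu\notin Z$ with $h(\nu)>h(\mu)-\varepsilon$.*

*Proof.* By Theorem 1 there are two distinct repelling periodic orbits. Let $\nu_*$ be the average of their invariant measures, and put $\mu'=(1-a)\mu+a\nu_*$ for small $a>0$. Then $\mu'$ is close to $\mu$ both weakly and in entropy, and it is not ergodic. By (N), $\chi(\mu')>0$.

So $\mu'$ has a neighbourhood avoiding $Z$ and any given finite set of ergodic measures. Apply (F3). ∎

**Lemma 5.2.** *Let $\nu_1,\dots,\nu_l\notin Z$ be distinct ergodic measures, let $e_1,\dots,e_l\in\mathbb R^m$ be unit vectors, and let $\varepsilon>0$. There is a continuous $U:M\to\mathbb R^m$ with $|U|\le1$ such that*
$$\int|U|\,d\zeta<\varepsilon\ \text{ for all }\zeta\in Z,\qquad\int|U-e_i|\,d\nu_i<\varepsilon\ \text{ for all }i.$$

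*Proof.* Put $\nu=\sum_i\nu_i$. Consider the set where $-\frac1n\log\|(Df^n)^{-1}\|$ has a positive limit. It has full measure for each $\nu_i$. By (N), it has measure zero for each $\zeta\in Z$. So $\zeta\perp\nu$, and
$$\inf_{v\in C(M,[0,1])}\Big(\int v\,d\zeta+\int(1-v)\,d\nu\Big)=0\qquad\text{for each }\zeta\in Z.$$
The bracket is continuous and affine in each variable, and $Z$ is compact and convex. By the minimax theorem [S], a single $v$ makes the bracket less than $\varepsilon/2$ for all $\zeta\in Z$.

The $\nu_i$ are mutually singular. So there is a continuous $w:M\to\mathbb R^m$ with $|w|\le1$ and $\int|w-e_i|\,d\nu_i<\varepsilon/2$ for all $i$. Take $U=vw$. ∎

For $\tau\ge0$, define
$$\Gamma_\tau(\Phi)=\inf_{|t|\ge\tau,\ t\ne0}\frac{P(t\cdot\Phi)-P_Z(t\cdot\Phi)}{|t|},\qquad\mathcal H_\tau=\{\Gamma_\tau>0\}.$$
The function $\Gamma_\tau$ is $2$-Lipschitz, so $\mathcal H_\tau$ is open.

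For $t\neq0$, part (b) follows from (4.2), Proposition 4.1 and the remarks after it. For $t=0$ it follows in the same way under (E). Indeed, $\mu_0\notin Z$ is the only measure of maximal entropy, so
$$\gamma:=\log\deg f-\max_Zh>0 .$$

For part (a), it suffices to prove the following claim.

*Claim. For all $\Phi$ and $\delta>0$ there is $\Psi$ with $\|\Psi-\Phi\|_\infty\le\delta$ and $\Gamma_\tau(\Psi)\ge\delta/4$.*

Given the claim, the open ball of radius $\delta/8$ about $\Psi$ lies in $\mathcal H_\tau$ and in the ball of radius $9\delta/8$ about $\Phi$. This is (a).

**The case $\tau>0$.** For $T\ge0$ and a unit vector $e\in\mathbb R^m$, put
$$Q_\Phi(T,e;\mu)=Th(\mu)+\int e\cdot\Phi\,d\mu .$$
Let $Q_\Phi(T,e)$ and $Q^Z_\Phi(T,e)$ be its maxima over $\mathcal M$ and over $Z$. With $T=1/|t|$ and $e=t/|t|$, the quotient defining $\Gamma_\tau$ equals $Q_\Phi(T,e)-Q_\Phi^Z(T,e)$.

The functions $Q_\Phi(\cdot,\cdot\,;\mu)$ are equi-Lipschitz on the compact set $[0,1/\tau]\times S^{m-1}$. So there are finitely many points $(T_i,e_i)$ such that each $(T,e)$ in this set has an index $i$ with
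$$e\cdot e_i\ge\tfrac78,\qquad|Q_\Phi(T,e;\mu)-Q_\Phi(T_i,e_i;\mu)|\le\tfrac\delta{16}\quad\text{for all }\mu.$$
By Lemma 5.1, choose distinct ergodic measures $\nu_i\notin Z$ with
$$Q_\Phi(T_i,e_i;\nu_i)\ge Q_\Phi(T_i,e_i)-\delta/8.$$
For $(T,e)$ and its index $i$, it follows that $Q_\Phi(T,e;\nu_i)\ge Q_\Phi(T,e)-\delta/4$.

Take $U$ from Lemma 5.2 with $\varepsilon=1/8$, and put $\Psi=\Phi+\delta U$. Since $\int e\cdot U\,d\nu_i\ge3/4$, we get
$$Q_\Psi(T,e)\ge Q_\Phi(T,e)+\delta/2,\qquad Q^Z_\Psi(T,e)\le Q_\Phi(T,e)+\delta/8 .$$
This proves the claim for $\tau>0$.

**The case $\tau=0$, under (E).** Apply the previous case with $\tau'=\gamma/(2\|\Phi\|_\infty+3\delta)$. For the remaining values $T\ge1/\tau'$,
$$Q_\Psi(T,e)-Q_\Psi^Z(T,e)\ge T\gamma-2\|\Psi\|_\infty\ge\delta .$$
So $\Gamma_0(\Psi)\ge\delta/4$. ∎

## 6. Proof of Theorem 3

Theorem 2 gives (ii)⇒(iii), and (iii)⇒(i) is trivial.

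**(i)⇒(ii).** Taking $t=0$, the operator $\mathcal L_0$ has a gap on $C^r$. By Proposition 4.1 and (4.1), $h(\mu_0)-r\chi(\mu_0)<P(0)$. This is (E).

Suppose $\chi(\nu)<0$ for some $\nu\in\mathcal M$. By (F3), the open set
$$\Big\{\phi\in C(M,\mathbb R):\ P(\phi)<h(\nu)+\int\phi\,d\nu-r\chi(\nu)\Big\}$$
is nonempty. On it $R_r>P$, so none of its $C^r$ elements has a gap on $C^r$. This contradicts (i), and (N) follows.

**Case (A).** Put $A_n=\max_{0\le j\le n}\max_x\log\|Df^j(x)^{-1}\|$. Then $0\le A_n=o(\log n)$, which gives (N).

Apply (3.5) to a compact set that projects onto $M$. We obtain $K$, $\theta<1$ and arbitrarily large $l$ such that every point has an $f^l$-preimage in
$$G=\{y:\|Df^l(y)^{-1}\|\le K\theta^l\}.$$
Let $b=(\deg f)^l$. By (F2), every Borel set $Y$ satisfies
$$\mu_0(f^{-l}Y\setminus G)\le(1-1/b)\,\mu_0(Y).$$
Hence the set of $y$ for which none of $y,f^ly,\dots,f^{(b-1)l}y$ lies in $G$ has measure at most $(1-1/b)^b<1/2$.

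Put $n=lb$. For every other $y$, split $Df^n(y)$ into three factors, the middle one being a block of length $l$ starting in $G$. For large $l$ this gives
$$\int\log\|(Df^n)^{-1}\|\,d\mu_0\le2A_n+\tfrac12\log(K\theta^l).$$
Since $A_n=o(l)$, the right side is negative for large $l$. This proves (E).

**Case (B).** Put $\psi=\log|\partial_yf_x|$ and give the circle length $1$. For a point $z$, let $I$ be the positively oriented fibre arc starting at $z$ that $f^n$ maps exactly once around its image fibre.

By (F1), $\operatorname{diam}f^j(I)\to0$ uniformly as $n-j\to\infty$. This has two consequences. The fibre degree $k=\deg f/\deg g$ is at least $2$, where $\deg g=1$ if $M'$ is a point. Also, $S_n\psi$ varies by $o(n)$ on $I$.

Since $\int_Ie^{S_n\psi}=1$, we get
$$e^{-S_n\psi(z)}\le e^{o(n)}|I|.$$
As $|I|\le1$, it follows that $\int\psi\,d\mu\ge0$ for all $\mu\in\mathcal M$.

The arcs attached to the points of one set $f^{-n}(z')$ have disjoint interiors and lie in $(\deg g)^n$ fibres. Summing gives $P(-\psi)\le\log\deg g$. Therefore $\int\psi\,d\mu_0\ge\log k>0$.

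Finally, $Df$ is block triangular. So the exponents of an ergodic $\mu$ are $\int\psi\,d\mu$ together with the exponents of its projection to $M'$. By the characterization in (F2), $\mu_0$ projects to the measure of maximal entropy of $g$. Thus (N) and (E) hold for $f$. ∎

## 7. Proof of Theorem 4

We use successive conjugations, in the manner of Anosov and Katok [AK]. The failure of Pesin theory in class $C^1$ goes back to Pugh [P]. Bochi [B] constructed an abstract continuous cocycle over an expanding map with an exponent that periodic orbits do not approximate. Here the cocycle has to be the derivative of the map itself.

Let $Lx=2x$ on $\mathbb T^2$. For a smooth orientation-preserving diffeomorphism $H$, put
$$A_H^n(x)=DH(L^nx)\,DH(x)^{-1},\qquad A_H=A_H^1 .$$
The derivative of $HLH^{-1}$ at $H(x)$ is $2A_H(x)$.

**Lemma 7.1.** *Let $O$ be a periodic orbit of $L$. Let $G_x:[0,1]\to SL_2(\mathbb R)$, $x\in O$, be smooth paths with $G_x(0)=I$ such that, for all $x\in O$ and all $t$,*
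$$\|DH(Lx)\,G_{Lx}(t)G_x(t)^{-1}DH(Lx)^{-1}-I\|<\eta.\tag{7.1}$$
*Then there are smooth diffeomorphisms $\Theta$, arbitrarily $C^0$-close to the identity, such that $H'=H\circ\Theta$ satisfies*
$$DH'(x)=DH(x)G_x(1)\ \text{ on }O,\qquad\|A_{H'}A_H^{-1}-I\|<\eta\ \text{ on }\mathbb T^2.$$

*Proof.* Fix a large integer $N$ and let $Y=L^{-N-1}O$, a finite set. For $x\in Y$, let $i\ge0$ be minimal with $L^ix\in O$, and put
$$G_x(t)=G_{L^ix}\big((1-i/N)_+\,t\big).$$
For $x\in Y\setminus O$ we have $G_{Lx}G_x^{-1}=I+O(1/N)$. So (7.1) holds on all of $Y$ when $N$ is large.

Given small $\rho,\varepsilon>0$, choose a smooth $\sigma:[0,\infty)\to[0,1]$ that equals $1$ near $0$, vanishes on $[\rho,\infty)$, and satisfies $|s\sigma'(s)|\le\varepsilon$. Define
$$\Theta(x+y)=x+G_x(\sigma(|y|))\,y\qquad(x\in Y,\ |y|\le2\rho),$$
and let $\Theta$ be the identity elsewhere.

Then $D\Theta(x+y)=G_x(\sigma(|y|))+O(\varepsilon)$, and $\Theta$ is $O(\rho)$-close to the identity. So $\Theta$ is a local diffeomorphism of degree one, hence a diffeomorphism. It fixes each $x\in O$, with derivative $G_x(1)$.

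Let $z=x+y$ with $x\in Y$ and $|y|\le\rho$. Since $|\sigma(2|y|)-\sigma(|y|)|\le\varepsilon$,
$$D\Theta(Lz)D\Theta(z)^{-1}=G_{Lx}(t)G_x(t)^{-1}+O(\varepsilon),\qquad t=\sigma(|y|).$$
For all other $z$ we have $D\Theta(z)=D\Theta(Lz)=I$, because $G_x\equiv I$ for $x\notin L^{-N}O$. Finally,
$$A_{H'}(z)A_H(z)^{-1}=DH(Lz)\,D\Theta(Lz)D\Theta(z)^{-1}DH(Lz)^{-1}+O(\rho).$$
The lemma follows from (7.1) when $\varepsilon$ and $\rho$ are small. ∎

Write $\kappa(U)=\|U\|\,\|U^{-1}\|$. Say that $H$ has *type $(q,c)$* if there are a point $p$ of least $L$-period $q$ and an integer $0<n<q$ with $\kappa(A_H^n(p))\ge e^{cq}$.

**Lemma 7.2.** *Let $H$ have type $(q,c)$, and let $0<\varepsilon<1/4$ satisfy $e^{cq}\sin^2\varepsilon\ge6$. There is $H'=H\circ\Theta$, with $\Theta$ arbitrarily $C^0$-close to the identity, such that $\|A_{H'}A_H^{-1}-I\|<2\varepsilon$ and $H'$ has type $(q',c')$, where*
$$q'\ge2q,\qquad c'=c-\frac{1+\log(2/\sin^2\varepsilon)}{q}.$$

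*Proof.* Let $\mathrm{Rot}_\alpha$ be the rotation by $\alpha$. Put $C_0=DH(p)$, $C_1=DH(L^np)$ and
$$X(t)=C_0^{-1}\mathrm{Rot}_{t\varepsilon}C_0,\qquad Y(t)=C_1^{-1}\mathrm{Rot}_{t\varepsilon}C_1 .$$
With $\kappa=\kappa(C_1C_0^{-1})\ge e^{cq}$, the singular value decomposition gives
$$\operatorname{tr}X(1)Y(1)=2\cos^2\varepsilon-(\kappa+\kappa^{-1})\sin^2\varepsilon .$$
So $X(1)Y(1)\in SL_2(\mathbb R)$ has spectral radius
$$\omega\ge\kappa\sin^2\varepsilon-3\ge\tfrac12e^{cq}\sin^2\varepsilon .$$

Choose a small $\rho>0$ such that $\|DH(z)X(t)^{\pm1}DH(z)^{-1}-I\|<2\varepsilon$ for all $t$ and all $z$ within $\rho$ of $p$. Require the same for $Y$ within $\rho$ of $L^np$.

By periodic specification there is $K$ with the following property. For each $m$ there is a point $p'$ of period $q'=(2m+1)q+K$ that $\rho$-shadows $p$ up to time $(2m+1)q$, and whose orbit leaves the $\rho$-neighbourhood of the orbit of $p$. Its least period exceeds $(2m+1)q$, so it equals $q'$ for large $m$.

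Define paths $Z_1,\dots,Z_{q'}$ by
$$Z_{(i-1)q+n}=Y,\quad Z_{iq}=X\qquad(1\le i\le m),$$
$$Z_{iq}=X^{-1},\quad Z_{iq+n}=Y^{-1}\qquad(m<i\le2m),$$
and $Z_j=I$ otherwise. Then $Z_{q'}\cdots Z_1=(Y^{-1}X^{-1})^m(XY)^m=I$. So $G_{L^jp'}=Z_j\cdots Z_1$ is well defined on the orbit of $p'$, and it satisfies (7.1) with $\eta=2\varepsilon$.

Lemma 7.1 now gives $H'$ with
$$A_{H'}^{mq}(p')=DH(L^{mq}p')\,\big(X(1)Y(1)\big)^m\,DH(p')^{-1}.$$
Hence $\kappa(A_{H'}^{mq}(p'))\ge\omega^{2m}/\max\kappa(DH)^2$. As $m\to\infty$, the logarithm of this bound divided by $q'$ tends to $(\log\omega)/q>c'$. Take $m$ large. ∎

**The limit map.** Start with $H_0$ of type $(2,c_0)$. Such a diffeomorphism exists for any $c_0$, since its derivatives at the two points of a $2$-cycle can be prescribed.

Apply Lemma 7.2 repeatedly with $\varepsilon_k=2^{-k-3}$, obtaining $H_k$ of type $(q_k,c_k)$. Since $q_k\ge2^{k+1}$, the total loss $\sum_k(c_k-c_{k+1})$ is bounded by an absolute constant. Choose $c_0$ so that $c_k\ge10$ for all $k$. This also ensures $e^{c_kq_k}\sin^2\varepsilon_k\ge6$ at every step.

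Take each $\Theta$ so close to the identity that both $H_k$ and $H_k^{-1}$ converge uniformly. The limit $H$ is then a homeomorphism. Since $\sum_k2\varepsilon_k=1/2$, the maps $A_{H_k}$ converge uniformly to a continuous invertible matrix function $A$.

The maps $H_kLH_k^{-1}$ converge uniformly to $f=HLH^{-1}$, and their derivatives converge uniformly to $2A\circ H^{-1}$. So $f$ is a $C^1$ local diffeomorphism conjugate to $L$.

**Its exponents.** There are $p_k$ and $n_k<q_k$ with $\kappa(A_{H_k}^{n_k}(p_k))\ge e^{10q_k}$. The functions $\kappa(A_{H_k})$ are uniformly bounded, so $n_k\to\infty$. Fix $N$, cut these products into blocks of length $N$, and let $k\to\infty$. This gives
$$\max_x\kappa(A^N(x))\ge e^{10N},\qquad A^N(x)=A(L^{N-1}x)\cdots A(x).$$

The function $\log\det A$ is a uniform limit of continuous coboundaries, so $\det A^N=e^{o(N)}$ uniformly. For $2\times2$ matrices, $\|U^{-1}\|^2=\kappa(U)/|\det U|$. Therefore
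$$\max_x\|Df^N(x)^{-1}\|\ge2^{-N}e^{5N-o(N)},\qquad\text{and so}\qquad R_1(0)\ge5-\log2>4 .$$

By (4.1), some invariant measure has $\chi(\mu)<\log4-4<0$. Moreover, if $\|\phi\|_\infty\le1$, then
$$R_1(\phi)>3>1+\log4\ge P(\phi).$$
By Proposition 4.1, no such $\phi\in C^1$ has a spectral gap on $C^1$. ∎
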